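\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\id}{id}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\D}{\mathrm{D}}

\begin{document}

\title{A Short Proof of First's Theorem on Semi-Invariant Subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subring $R_0$ of a ring $R$ is \emph{semi-invariant} if it consists of the elements of $R$ fixed by a set of endomorphisms of an overring of $R$. First proved that such subrings inherit being semiprimary, being right perfect and several related properties, that a power of $\Jac(R_0)$ then lies in $\Jac(R)$, and that the same holds in a linearly topologized setting.

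We give a short proof of the whole theorem. A single endomorphism of minimal rank shows both that $R_0$ is semilocal and that its radical is nilpotent modulo $\Jac(R)$. Fitting decompositions, induction on corner rings and Levitzki's theorem are not needed, and the topological case follows from the same lemma as the discrete one.
\end{abstract}

\section{Preface}\label{sec:preface}

All rings below are associative and have a unity, which is shared by subrings and respected by homomorphisms. We write $R^\times$ for the unit group of a ring $R$ and $\Jac(R)$ for its Jacobson radical. Modules are right modules, and their endomorphisms act on the left. When $R$ is semilocal, $\ell(R)$ stands for the length of the $R$-module $R/\Jac(R)$.

\medskip

Let $R_0$ be a subring of $R$.
\begin{enumerate}
\item[(a)] Following First \cite{Fi13}, we call $R_0$ \emph{semi-invariant} if, for some ring $S\supseteq R$ and some set $\Sigma$ of ring endomorphisms of $S$,
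\[R_0=R^\Sigma:=\{r\in R : \sigma(r)=r \text{ for all }\sigma\in\Sigma\}.\]
\item[(b)] We call $R_0$ \emph{rationally closed} if $R_0\cap R^\times=R_0^\times$.
\end{enumerate}
Centralizers are semi-invariant, and this is how the notion leads to Krull--Schmidt theorems in \cite{Fi13}.

Let $\PP$ consist of the following seven properties: semiprimary, right perfect, left perfect, $\pi$-regular, $\pi_\infty$-regular, $\pi$-regular and semiperfect, $\pi_\infty$-regular and semiperfect. (These terms are recalled in Section~\ref{sec:prelim}, and the topological ones in Section~\ref{sec:top}.) Our aim is a simple proof of the next theorem. It is \cite[Th.~7.1]{Fi13}, which collects the main results of that paper (Theorems 4.6, 5.10 and 5.15 there).

\begin{thm}[First]\label{th:main}
Let $R_0$ be a subring of a ring $R$.
\begin{enumerate}
\item[(i)] Suppose $R_0$ is semi-invariant. If $R$ has a property $\calP\in\PP$, then so does $R_0$.
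\item[(ii)] Suppose $R$ is a Hausdorff linearly topologized ring and $R_0$ is T-semi-invariant. If $R$ is quasi-$\pi$-regular (resp.\ quasi-$\pi_\infty$-regular, pro-$\calP$ with $\calP\in\PP$), then so is $R_0$ in the induced topology.
\item[(iii)] If in (i) or (ii) the ring $R$ is also semiperfect, then $R_0$ is semiperfect and $\Jac(R_0)^{\ell(R)}\subseteq\Jac(R)$.
\end{enumerate}
\end{thm}

Parts of (i) have other proofs. Bj\"ork \cite{Bj71} treated the invariants of a semiprimary ring under its own endomorphisms. Schofield \cite[Ch.~7]{Sc85} showed that dominions in a semiprimary ring are semiprimary, using Bj\"ork's theorem on endomorphism rings of finitely presented modules. Recently Skryabin \cite[Appendix]{Sk26} gave another proof, which also covers perfect rings and goes through Bj\"ork's characterizations of semiprimary subrings.\footnote{Our description of these three proofs rests on \cite{Fi13} and on parts of \cite{Sk26}. The step-by-step comparison below is with \cite{Fi13}, the only proof of the full theorem known to us.} We use none of these results.

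First's proof is built on idempotents. It constructs the Fitting idempotent of an element and shows that it is unique. It then obtains semiperfectness by induction on corner rings, and bounds the radical separately by Levitzki's theorem on nil subrings. In the topological case these steps are repeated, and the bound is recovered from the discrete quotients by a closure argument. We keep his plan of passing $\pi$-regularity to $R_0$, and replace the rest by three observations:
\begin{enumerate}
\item[(1)] The passage of $\pi$-regularity to $R_0$ takes one line of computation (Lemma~\ref{lm:zigzag}).
\item[(2)] In a $\pi$-regular ring acting irreducibly on a module of finite length, an element of minimal rank generates a minimal right ideal, and the ring embeds in a finite power of that ideal (Lemma~\ref{lm:irreducible}). This replaces both the induction and Levitzki's theorem.
\item[(3)] A semiperfect Hausdorff linearly topologized ring has an open radical (Lemma~\ref{lm:open}). So (2) applies directly in the topological case too.
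\end{enumerate}
In particular, no idempotent is constructed in the discrete case.

Section~\ref{sec:prelim} lists the definitions and the facts we quote. Section~\ref{sec:length} contains the minimal rank argument. The discrete part of the theorem is proved in Section~\ref{sec:discrete} and the topological part in Section~\ref{sec:top}. Section~\ref{sec:remarks} has two complements that the proof does not use.

\section{Preliminaries}\label{sec:prelim}

This section fixes terminology and states the classical results on which we rely.

\smallskip

A ring $R$ is \emph{semilocal} if $R/\Jac(R)$ is semisimple (artinian), and \emph{semiperfect} if, in addition, idempotents lift modulo $\Jac(R)$. A semilocal ring is \emph{semiprimary} if $\Jac(R)$ is nilpotent. It is \emph{right perfect} if for every sequence $x_1,x_2,\dots$ in $\Jac(R)$ some product $x_k\cdots x_2x_1$ is zero; \emph{left perfect} rings are defined symmetrically. Idempotents lift modulo every nil ideal \cite[(21.28)]{La01}, so all these rings are semiperfect.

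As in \cite{Fi13}, we call $R$ \emph{$\pi$-regular} if for each $a\in R$ there is $m\geq1$ with $a^m\in a^{m+1}R$. (Many authors say ``strongly $\pi$-regular''.) This property passes to quotient rings. If $\Mat_k(R)$ is $\pi$-regular for every $k$, then $R$ is \emph{$\pi_\infty$-regular}.

\begin{thm}\label{th:classical}
Let $R$ be a ring.
\begin{enumerate}
\item[(i)] {\rm(Bass \cite{Ba60})} If $R$ is right (left) perfect, then its principal left (right) ideals satisfy the descending chain condition.
\item[(ii)] {\rm(Dischinger \cite{Di76})} The chain $aR\supseteq a^2R\supseteq\cdots$ stabilizes for all $a\in R$ if and only if the chain $Ra\supseteq Ra^2\supseteq\cdots$ stabilizes for all $a\in R$.
\end{enumerate}
\end{thm}

Thus every property in $\PP$ implies $\pi$-regularity, and both chains stabilize in a $\pi$-regular ring. Theorem~\ref{th:classical} is used for this purpose only, exactly as in \cite{Fi13}.

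\section{Rings Acting on Modules of Finite Length}\label{sec:length}

In this section we show that a $\pi$-regular ring of endomorphisms of a module of finite length is semiprimary. The ring of scalars is arbitrary. We start with the irreducible case.

\begin{lem}\label{lm:irreducible}
Let $V\neq0$ be a module of finite length and let $B$ be a $\pi$-regular subring of $\End(V)$. If $0$ and $V$ are the only $B$-stable submodules of $V$, then $B$ is semisimple.
\end{lem}

\begin{proof}
For $0\ne c\in B$, the submodule $\bigcap_{x\in B}\ker(cx)$ is $B$-stable and proper. Hence
\begin{equation}\label{eq:kernels}
\bigcap_{x\in B}\ker(cx)=0 .
\end{equation}

Choose $0\neq a\in B$ such that $U:=aV$ has the least possible length. We claim that $aB$ is a minimal right ideal. Let $0\ne c\in aB$. By \eqref{eq:kernels}, there is $t\in cB$ with $ta\neq0$. Now $tV\subseteq U$, and $tU=taV$ is at least as long as $U$, so $t$ is injective on $U$. Write $t^m=t^{m+1}y$ with $y\in B$. Then $t^m(a-tya)=0$, and the image of $a-tya$ lies in $U$. Therefore $a=tya\in cB$, which proves the claim.

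By \eqref{eq:kernels} and the finite length of $V$, there are $x_1,\dots,x_r\in B$ such that $\bigcap_i\ker(ax_i)=0$. The map $b\mapsto(ax_1b,\dots,ax_rb)$ then embeds $B_B$ in the semisimple module $(aB)^{\oplus r}$.
\end{proof}

\begin{prp}\label{pr:length}
Let $V$ be a module of finite length $n$ and let $B$ be a $\pi$-regular subring of $\End(V)$. Then $B$ is semilocal and $\Jac(B)^n=0$.
\end{prp}

\begin{proof}
Take a maximal chain $0=V_0\subsetneq\dots\subsetneq V_s=V$ of $B$-stable submodules, so that $s\leq n$. By Lemma~\ref{lm:irreducible}, the image $B_i$ of $B$ in $\End(V_i/V_{i-1})$ is a semisimple ring, hence a semisimple $B$-module. Let $N$ be the kernel of $B\to\prod_iB_i$. Then $B/N$ is semisimple, being a $B$-submodule of $\prod_iB_i$. Also $NV_i\subseteq V_{i-1}$ for all $i$, so $N^n=0$. It follows that $N=\Jac(B)$.
\end{proof}

\begin{cor}\label{cr:semilocal}
Let $R$ be a semilocal ring, let $J=\Jac(R)$, and let $R_0$ be a rationally closed subring such that $R_0/(R_0\cap J)$ is $\pi$-regular. Then $R_0$ is semilocal and
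\[\Jac(R_0)^{\ell(R)}\subseteq R_0\cap J\subseteq\Jac(R_0).\]
\end{cor}

\begin{proof}
Since $1+(R_0\cap J)\subseteq R_0\cap R^\times=R_0^\times$, the ideal $R_0\cap J$ lies in $\Jac(R_0)$. Hence $B:=R_0/(R_0\cap J)$ has radical $\Jac(R_0)/(R_0\cap J)$. Now apply Proposition~\ref{pr:length} to $B$, acting on $V=R/J$ by left multiplication.
\end{proof}

\begin{remark}
Choosing an element of minimal rank is a familiar device from elementary proofs of Burnside's theorem (e.g.\ \cite{LoRo04}), and Yahaghi \cite{Ya06} applied it to irreducible algebras of algebraic matrices over division rings. Lemma~\ref{lm:irreducible} adapts it to $\pi$-regular rings. We claim no novelty for the statement of Proposition~\ref{pr:length}; compare \cite{Bj71} and \cite[Lm.~4.5]{Fi13}.
\end{remark}

\section{Properties Passing to Semi-Invariant Subrings}\label{sec:discrete}

We now prove the discrete part of Theorem~\ref{th:main}.

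\begin{lem}\label{lm:zigzag}
A semi-invariant subring $R_0=R^\Sigma$ of a $\pi$-regular ring $R$ is $\pi$-regular.
\end{lem}

\begin{proof}
Given $a\in R_0$, choose $m\geq1$ and $x,y\in R$ with $a^m=xa^{2m+1}=a^{2m+1}y$. For every $\sigma\in\Sigma\cup\{\id\}$,
\[\sigma(xa^m)=\sigma(x)a^m=\sigma(x)a^{2m+1}y=\sigma(xa^{2m+1})y=a^my .\]
So $z:=xa^m=a^my$ lies in $R_0$, and $a^m=a^{m+1}z$.
\end{proof}

This computation is a zigzag in the sense of Isbell \cite{Is66}, applied to the equations studied by Azumaya \cite{Az54}.

\begin{lem}\label{lm:subring}
Let $R_0$ be a $\pi$-regular subring of a semilocal ring $R$. Then $R_0$ is semiperfect and $\Jac(R_0)^{\ell(R)}\subseteq\Jac(R)$. If $R$ is semiprimary (resp.\ right perfect, left perfect), then so is $R_0$.
\end{lem}

\begin{proof}
For $a\in R_0$, write $a^m(1-az)=0$ with $z\in R_0$. If $a\in R^\times$, then $a^{-1}=z\in R_0$. So $R_0$ is rationally closed and Corollary~\ref{cr:semilocal} applies. If $a\in\Jac(R_0)$, then $1-az$ is a unit and $a^m=0$. So $\Jac(R_0)$ is nil and $R_0$ is semiperfect. For the last assertion, cut a product of elements of $\Jac(R_0)$ into consecutive blocks of $\ell(R)$ factors, and note that each block lies in $\Jac(R)$.
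\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i) and of the corresponding case of (iii)]
The ring $R$ is $\pi$-regular by Theorem~\ref{th:classical}, hence so is $R_0$ by Lemma~\ref{lm:zigzag}. Letting $\Sigma$ act entrywise on $\Mat_k(S)$, we have $\Mat_k(R_0)=\Mat_k(R)^\Sigma$, so the same lemma takes care of $\pi_\infty$-regularity. Everything else is Lemma~\ref{lm:subring}.
\end{proof}

\section{Linearly Topologized Rings}\label{sec:top}

In this section we deduce the topological part of Theorem~\ref{th:main}, again from Corollary~\ref{cr:semilocal}.

\smallskip

A topological ring is \emph{linearly topologized} (LT) if its open two-sided ideals form a basis of neighborhoods of $0$. \emph{All LT rings in this section and the next are Hausdorff.} Subrings carry the induced topology and matrix rings the entrywise one. A subring $R_0$ of an LT ring $R$ is \emph{T-semi-invariant} if $R_0=R^\Sigma$, where $\Sigma$ is a set of continuous endomorphisms of an LT ring $S$ containing $R$ as a topological subring. In that case $R_0$ is closed in $R$, and $\Mat_k(R_0)$ is T-semi-invariant in $\Mat_k(R)$. A topological ring is \emph{pro-$\calP$} if it is the inverse limit, over a directed set, of discrete rings having the property $\calP$.

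\begin{dfn}
Let $a$ be an element of an LT ring $R$. A \emph{Drazin inverse} of $a$ is an element $b\in R$ such that
\[ab=ba,\qquad bab=b,\qquad a^k(1-ab)\xrightarrow{k\to\infty}0 .\]
The ring $R$ is \emph{quasi-$\pi$-regular} if each of its elements has a Drazin inverse, and \emph{quasi-$\pi_\infty$-regular} if all the rings $\Mat_k(R)$ are quasi-$\pi$-regular.
\end{dfn}

This agrees with \cite[Df.~5.5]{Fi13}, which asks for an idempotent $e$ commuting with $a$ such that $ae$ is a unit of $eRe$ and $a^k(1-e)\to0$. Indeed, given $b$ take $e=ab$, and given $e$ let $b$ be the inverse of $ae$ in $eRe$. The next lemma and its proof are due to Drazin \cite{Dr58} in the discrete case (see also \cite{Az54}); Koliha \cite{Ko96} gave a Banach algebra version.

\begin{lem}\label{lm:drazin}
\begin{enumerate}
\item[(i)] An element $a$ of an LT ring has at most one Drazin inverse, denoted $a^\D$. Hence $\varphi(a^\D)=\varphi(a)^\D$ for every continuous homomorphism $\varphi$ of LT rings, whenever $a^\D$ exists.
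\item[(ii)] A discrete $\pi$-regular ring is quasi-$\pi$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $b$ and $c$ are Drazin inverses of $a$, then $b=b^{k+1}a^k$ and $c=a^kc^{k+1}$ for all $k$. Thus
\[b-bac=b^{k+1}\cdot a^k(1-ac),\qquad c-bac=a^k(1-ab)\cdot c^{k+1}.\]
Any open ideal contains both right-hand sides for large $k$, so $b=bac=c$.

(ii) Write $a^m=xa^{m+1}=a^{m+1}y$. Then $xa^m=xa^{m+1}y=a^my$, hence $x^ja^m=a^my^j$ for all $j$. Put $b=x^{m+1}a^m=a^my^{m+1}$. We get $ab=a^my^m=x^ma^m=ba$, then $a^{m+1}b=a^{2m+1}y^{m+1}=a^m$, and finally $bab=x^{m+1}a^{m+1}b=b$.
\end{proof}

\begin{lem}\label{lm:open}
The Jacobson radical $J$ of a semiperfect LT ring $R$ is open.
\end{lem}

\begin{proof}
As $R/J$ is artinian, we can choose an open ideal $I$ with $I+J$ minimal. Write $I+J=eR+J$ with $e$ an idempotent of $R$. Let $I'$ be any open ideal. By minimality, $(I\cap I')+J=I+J$, so $e=x+j$ with $x\in I'$ and $j\in J$. Then $e(1-j)=ex\in I'$, whence $e\in I'$. Since $R$ is Hausdorff, $e=0$. Thus $I\subseteq J$.
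\end{proof}

\begin{thm}\label{th:quasi}
Let $R_0$ be a T-semi-invariant subring of a quasi-$\pi$-regular ring $R$. Then $R_0$ is quasi-$\pi$-regular, and $R_0/(R_0\cap I)$ is $\pi$-regular for every open ideal $I$ of $R$. If $R$ is semiperfect, then so is $R_0$, and $\Jac(R_0)^{\ell(R)}\subseteq\Jac(R)$.
\end{thm}

\begin{proof}
For $a\in R_0$ and $\sigma\in\Sigma$, Lemma~\ref{lm:drazin}(i) gives $\sigma(a^\D)=\sigma(a)^\D=a^\D$, so $a^\D\in R_0$. This proves the first assertion. The second follows because $a^k-a^{k+1}a^\D\in I$ for large $k$. Moreover, $R_0$ is rationally closed, since $a^\D=a^{-1}$ when $a$ is a unit.

Now let $R$ be semiperfect. By Lemma~\ref{lm:open} we may take $I=\Jac(R)$, so Corollary~\ref{cr:semilocal} applies, and it remains only to lift idempotents. The corollary shows that $\Jac(R_0)$ contains $R_0\cap\Jac(R)$, so the map $a\mapsto\bar a$ onto the discrete ring $R_0/\Jac(R_0)$ is continuous. If $\bar a$ is idempotent, then $\bar a^\D=\bar a$. Hence the idempotent $aa^\D$ lifts $\bar a$, by Lemma~\ref{lm:drazin}(i).
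\end{proof}

\begin{thm}\label{th:pro}
Let $R=\varprojlim R_i$, where the $R_i$ are discrete $\pi$-regular rings. Let $R_0$ be a T-semi-invariant subring of $R$ and let $B_i$ be its image in $R_i$. Then:
\begin{enumerate}
\item[(i)] $R$ is quasi-$\pi$-regular, and $R_0=\varprojlim B_i$ as topological rings.
\item[(ii)] Each $B_i$ is $\pi$-regular. If $R_i$ is semiprimary (resp.\ right perfect, left perfect, semiperfect), then so is $B_i$.
\item[(iii)] If all the $R_i$ are $\pi_\infty$-regular, then so are all the $B_i$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $a=(a_i)\in R$. By Lemma~\ref{lm:drazin}, the elements $a_i^\D$ exist and are compatible, so they form a Drazin inverse of $a$. The kernels $K_i$ of the maps $R\to R_i$ are a basis of neighborhoods of $0$. Hence $\varprojlim B_i=\bigcap_i(R_0+K_i)$ is the closure of $R_0$, which is $R_0$.

(ii) The ring $B_i\cong R_0/(R_0\cap K_i)$ is $\pi$-regular by Theorem~\ref{th:quasi}. Now apply Lemma~\ref{lm:subring} to $B_i\subseteq R_i$.

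(iii) Apply (ii) to $\Mat_k(R_0)\subseteq\Mat_k(R)=\varprojlim\Mat_k(R_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii) and of the corresponding case of (iii)]
The quasi-$\pi$-regular and quasi-$\pi_\infty$-regular cases follow from Theorem~\ref{th:quasi}, applied to $R$ and to the rings $\Mat_k(R)$. The pro-$\calP$ case is Theorem~\ref{th:pro}. In every case $R$ is quasi-$\pi$-regular, so Theorem~\ref{th:quasi} gives (iii).
\end{proof}

\section{Further Remarks}\label{sec:remarks}

The exponent $\ell(R)$ can be lowered. Write $R/\Jac(R)=\prod_j\Mat_{d_j}(D_j)$ with division rings $D_j$. In the setting of Theorem~\ref{th:main}(iii), the image of $R_0$ in $\Mat_{d_j}(D_j)$ is a $\pi$-regular ring of endomorphisms of a $d_j$-dimensional vector space, and $\Jac(R_0)$ maps into its radical. Proposition~\ref{pr:length} therefore gives
\[\Jac(R_0)^d\subseteq\Jac(R),\qquad d=\max_jd_j .\]
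This is best possible, as shown by the centralizer $K[t]/(t^d)$ of a nilpotent Jordan block in $\Mat_d(K)$, where $K$ is a field.

\medskip

In \cite[Th.~5.15(ii)]{Fi13}, the quasi-$\pi$-regular ring $R$ is assumed to have no infinite set of orthogonal idempotents, rather than to be semiperfect. The two hypotheses are equivalent. This fact concerns $R$ alone, and we include the standard argument so that this formulation is covered too.

Suppose there is no such set. Then $1$ is a finite sum of orthogonal primitive idempotents $e_i$. A right ideal $L\subsetneq e_iR$ contains no nonzero idempotent, because $e_iR$ is indecomposable. So every $a\in L$ has $aa^\D=0$, and thus $a^k\to0$. Then $u:=1-a$ is a unit modulo every open ideal, and $u^k(1-uu^\D)\to0$ forces $uu^\D=1$. Hence $L\subseteq\Jac(R)$, and each $e_iR/e_i\Jac(R)$ is simple. This makes each $e_iRe_i$ local \cite[(21.18)]{La01}, and a ring in which $1$ is a sum of orthogonal idempotents with local corners is semiperfect \cite[(23.6)]{La01}.

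\end{document}
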